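# Counting vector pairs by inner product: a short proof via moments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Björklund and Kaski gave a deterministic subquadratic algorithm for counting the pairs with a given inner product in two sets of $n$ Boolean vectors of dimension $c\log n$. We give a short proof of their theorem. We split the vectors into small groups, compute the first few moments of the inner product for every pair of groups, and recover the counts one at a time by rounding. The only external tool is Coppersmith's rectangular matrix multiplication, which the original proof also uses. The argument gives a stronger bound: throughout the range of their theorem, it matches the running time of their randomized algorithm.

## 1. Introduction

The input consists of two $n$-element sets $\mathcal A,\mathcal B\subseteq\{0,1\}^d$, where $d=c\log n$, and a target $t\in\{0,\dots,d\}$. The problem #InnerProduct asks for the number of pairs $(x,y)\in\mathcal A\times\mathcal B$ with $\langle x,y\rangle=t$ over the integers. Logarithms are to base 2, all implied constants are absolute, and we write

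$$X=\frac{\log n}{c\log^2 c}.$$

### Previous results

The main theorem of Björklund and Kaski [4] is the following.

**Theorem A.** *For $4\le c\le \log n/(\log\log n)^4$, #InnerProduct can be solved deterministically in time*

$$n^2\big/2^{\Omega\left(\sqrt{X\log\log n}\right)}.$$

Their proof counts the pairs in every residue class modulo many small primes, using modulus-amplifying polynomials. It then recovers the answer through an additive analogue of the Chinese Remainder Theorem. I know of no other proof, and of no better deterministic bound in this range.

By adapting an algorithm of Alman and Williams [3], they also obtained *randomized* time $n^2/2^{\Omega(X)}$, and remarked that derandomizing this algorithm seems challenging.

Faster deterministic algorithms were known for related problems. Chan and Williams [7] count the pairs with $t=0$ in time $n^{2-\Omega(1/\log c)}$. Alman, Chan and Williams [2] find nearest and farthest Hamming neighbours in time $n^{2-\Omega(1/(c\log^2c))}$.

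### What is new

We give a simpler proof of a stronger statement.

**Theorem 1.** *For every $c\ge4$, #InnerProduct can be solved deterministically, for all targets $t$ simultaneously, in time*

$$d^{O(1)}\cdot n^2\big/2^{\Omega(X)}.$$

**Theorem 1 implies Theorem A.** In the range of Theorem A we have $d\le\log^2n$ and $\log c\le\log\log n$, so $X\ge(\log\log n)^2$. Hence $d^{O(1)}=2^{O(\log\log n)}=2^{o(X)}$, and the running time is $n^2/2^{\Omega(X)}$. Finally, $X\ge\sqrt{X\log\log n}$. ∎

The idea is as follows. To count the pairs with inner product $t$, we do not need a polynomial that is small at all other values. It only has to be small at the values *above* $t$. If we treat the targets in increasing order, the counts below $t$ are already known, and their contribution can be subtracted exactly.

### The one external tool

**Fact** (Coppersmith [8]; see Williams [14, Lemma 2.3 and Appendix A] for the algorithmic form). *Let $U$ and $V$ be $N\times R$ matrices of nonnegative integers, where $R$ and all entries are at most $N^{0.17}$. Then $UV^{\mathsf T}$ can be computed deterministically in time $N^2(\log N)^{O(1)}$.*

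The statement in [14] is over finite fields. The entries of $UV^{\mathsf T}$ are less than $N$, so any prime field of size between $N$ and $2N$ gives the version above.

## 2. Recovering a histogram from its first moments

In this section $d$ and $m$ are positive integers and $r\ge2$ is a power of two, such that

$$mr^2\ge24d. \tag{1}$$

Put $k=mr$.

**Lemma 2.** *There is a polynomial $Q$ of degree $k$ with $Q(0)=1$ and $|Q(s)|<8^{-m}$ for $s=1,\dots,d$.*

*Proof.* The map $u\mapsto4u(1-u)$ sends $[0,1]$ into itself, fixes $0$, and has slope $4$ there. Its $(\log r)$-fold iterate $H$ is therefore a polynomial of degree $r$ that sends $[0,1]$ into itself, fixes $0$, and has slope $r^2$ there. So $F(u)=H(u)/(r^2u)$ is a polynomial of degree $r-1$ with

$$F(0)=1,\qquad 0\le F(u)\le\frac1{r^2u}\quad\text{for }0<u\le1.$$

Define

$$Q(s)=F(s/d)^m\prod_{i=1}^m\Bigl(1-\frac si\Bigr).$$

Then $Q$ has degree $mr$, equals $1$ at $0$, and vanishes at $1,\dots,m$. For $m<s\le d$, we use $|1-s/i|\le s/i$, then $m!\ge(m/e)^m$, and then (1):

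$$|Q(s)|\le\Bigl(\frac d{r^2s}\Bigr)^m\frac{s^m}{m!}\le\Bigl(\frac{ed}{mr^2}\Bigr)^m\le\Bigl(\frac e{24}\Bigr)^m<8^{-m}.\qquad∎$$

**Lemma 3.** *Let $f_0,\dots,f_d$ be nonnegative integers with sum at most $4^m$. They can be computed deterministically in time $(d+k)^{O(1)}$ from the moments*

$$M_j=\sum_{s=0}^d f_s\binom sj,\qquad j=0,\dots,k.$$

*Proof.* We compute $f_0,f_1,\dots,f_d$ in this order. Suppose that $f_s$ is known for all $s<t$.

The polynomials $\binom s0,\dots,\binom sk$ form a basis for the polynomials in $s$ of degree at most $k$. Write $Q(s-t)=\sum_{j=0}^k q_{tj}\binom sj$. Multiplying by $f_s$ and summing over $s$ gives

$$\sum_{j=0}^k q_{tj}M_j-\sum_{s<t}f_s\,Q(s-t)\;=\;f_t+\sum_{s>t}f_s\,Q(s-t). \tag{2}$$

Everything on the left is known. By Lemma 2, the sum on the right has absolute value less than $4^m8^{-m}\le\frac12$. So $f_t$ is the integer nearest to the left side of (2).

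It remains to check that exact arithmetic takes polynomial time. The polynomial $H$ has integer coefficients. If $L$ is the sum of their absolute values, each iteration replaces $L$ by at most $8L^2$, so in the end $L\le8^r$. Hence $m!\,(r^2d^{r-1})^m\,Q$ has integer coefficients with $(d+k)^{O(1)}$ bits. The $q_{tj}$ are given by Newton's formula $q_{tj}=\sum_{i=0}^j(-1)^{j-i}\binom jiQ(i-t)$. After clearing this one denominator, the computation consists of polynomially many operations on integers of polynomial length. ∎

## 3. Proof of Theorem 1

**Parameters.** Fix a power of two $r$ with $2^{12}c\log c\le r\le2^{14}c\log c$. Then $d/r^2=\Theta(X)$. If $d<r^2$, then $X=O(1)$, and checking all pairs meets the time bound. Otherwise put

$$m=\lceil24d/r^2\rceil,\qquad k=mr,\qquad N=\lceil n/2^m\rceil.$$

Then (1) holds, $m=\Theta(X)$, and $k\le25d/r\le d$.

**Algorithm.** Identify vectors with subsets of $\{1,\dots,d\}$, so that $\langle x,y\rangle=|x\cap y|$.

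1. Split $\mathcal A$ into groups $\mathcal A_1,\dots,\mathcal A_N$ and $\mathcal B$ into groups $\mathcal B_1,\dots,\mathcal B_N$, each of size at most $2^m$.

2. For $j=0,\dots,k$, form the $N\times\binom dj$ matrices
$$U_j[a,S]=\#\{x\in\mathcal A_a:S\subseteq x\},\qquad V_j[b,S]=\#\{y\in\mathcal B_b:S\subseteq y\},$$
where $S$ ranges over the $j$-element subsets of $\{1,\dots,d\}$. Compute $U_jV_j^{\mathsf T}$.

3. For each pair $(a,b)$, apply Lemma 3 to the numbers $M_j=(U_jV_j^{\mathsf T})[a,b]$. Output the sum of the $N^2$ resulting vectors $(f_0,\dots,f_d)$.

**Correctness.** Fix $(a,b)$, and let $f_s$ be the number of pairs in $\mathcal A_a\times\mathcal B_b$ with inner product $s$. Then $\sum_sf_s\le4^m$. The entry $(U_jV_j^{\mathsf T})[a,b]$ counts the triples $(x,y,S)$ with $x\in\mathcal A_a$, $y\in\mathcal B_b$, $|S|=j$ and $S\subseteq x\cap y$. It therefore equals $\sum_sf_s\binom sj$, and Lemma 3 returns $(f_0,\dots,f_d)$. The sets $\mathcal A_a\times\mathcal B_b$ partition $\mathcal A\times\mathcal B$, so the output is correct.

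**Running time.** The binomial theorem gives $\binom djr^{-j}\le(1+1/r)^d\le e^{d/r}$. For $j\le k$, both $\binom dj$ and $2^m$ are thus at most

$$r^ke^{d/r}\le r^{26d/r}=n^{26c(\log r)/r}\le n^{0.1}.$$

For the last inequality, note that $(\log z)/z$ decreases for $z\ge e$, so

$$\frac{26c\log r}{r}\le\frac{26\,(12+\log c+\log\log c)}{2^{12}\log c}\le\frac{26\cdot14}{2^{12}}<0.1.$$

It follows that $N\ge n^{0.9}$. Hence the widths and the entries of all $U_j$ and $V_j$ are at most $n^{0.1}\le N^{0.17}$, and the Fact applies.

Building the matrices directly takes time $n^{1.1}d^{O(1)}\le N^2d^{O(1)}$. Since $\log N\le d$, the $k+1$ products take time $N^2d^{O(1)}$. By Lemma 3, so does step 3. The total is

$$N^2d^{O(1)}=d^{O(1)}\cdot n^2/4^m=d^{O(1)}\cdot n^2/2^{\Omega(X)}.\qquad∎$$

## 4. Comparison and credit

Both proofs group the vectors and use Coppersmith's algorithm. The remaining steps compare as follows.

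| Step | Björklund and Kaski [4] | This paper |
|---|---|---|
| Matrices | Multilinear expansion of a Fermat indicator composed with a Beigel–Tarui polynomial, for each prime and each residue | Subset counts |
| Recovery | Inversion of a residue-aggregation matrix, shown to be nonsingular by a Vandermonde factorization over roots of unity | Rounding in (2), using one explicit polynomial |
| Parameters | Asymptotics for sums of primes, and an amplification exponent for each prime | One parameter $r$, which determines the others |
| Saving over $n^2$ | $2^{\Omega(\sqrt{X\log\log n})}$ | $2^{\Omega(X)}$ |

The individual ingredients have precedents.

- Grouping followed by rectangular matrix multiplication is the standard framework of the polynomial method [1, 2, 3, 7]. Alman, Chan and Williams [2] use it with real polynomials that are controlled on one side of a threshold, in order to detect extreme distances.

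- Polynomials with the parameters of Lemma 2 are known from Borwein, Erdélyi and Kós [5] and from Buhrman, Cleve, de Wolf and Zalka [6]; see also [9, 11, 13]. The device of placing zeros at the first few integers and damping the remaining values comes from this literature. Our $H(u)$ is $(1-T_r(1-2u))/2$, where $T_r$ is the Chebyshev polynomial, and $F$ is an algebraic form of the Fejér kernel.

- That a few moments determine an integer histogram is familiar from sequence reconstruction and the Prouhet–Tarry–Escott problem [5, 12]. Gandikota, Grootveld and Yang [10] use a polynomial of this kind to recover the degree sequence of a graph from its moments one entry at a time, as in Lemma 3.

The new point is that this decoding, applied to each pair of groups, solves the exact counting problem. It replaces the modular machinery of [4] and reaches the randomized bound without randomness.
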